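\documentclass[english]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{Bicliques of Type Graphs via First and Last Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yu, Anantharam, and Chen that
determines the biclique rate region of the graph of a joint type. Their
outer bound uses orthogonal subspaces and an exchange lemma for
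determinants. We use one observation instead: in a biclique, a position
at which two sequences on one side first differ is never a position at
which two sequences on the other side last differ. The chain rule for
entropy, run forward on one side and backward on the other, then gives
the outer bound. For the inner bound, a rounding lemma replaces their
continuity estimates and case analysis. The resulting statement holds at
every blocklength and has smaller error terms. The rounding lemma also
shortens the proof of their formula for the exponent of maximal density.
\end{abstract}

\section{Introduction}

Fix finite alphabets $\cX,\cY$ and a joint $n$-type $T_{XY}$ on
$\cX\times\cY$, with marginals $T_X,T_Y$. Write $\cT_{T_X}$,
$\cT_{T_Y}$, and $\cT_{T_{XY}}$ for the corresponding classes of
sequences of length $n$. The \emph{type graph} of $T_{XY}$ has sides
$\cT_{T_X}$ and $\cT_{T_Y}$, and its edges are the pairs in
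$\cT_{T_{XY}}$. A \emph{biclique} is a pair of nonempty sets
$(\cA,\cB)$ with $\cA\times\cB\subseteq\cT_{T_{XY}}$. The biclique rate
region is
\[
\cR_n(T_{XY}):=\{(\tfrac1n\log|\cA|,\tfrac1n\log|\cB|):
(\cA,\cB)\text{ a biclique}\}.
\]
It lies in the grid $\cR_X^{(n)}\times\cR_Y^{(n)}$, where
$\cR_X^{(n)}$ consists of the numbers $\frac1n\log M$ for integers
$1\le M\le|\cT_{T_X}|$, and $\cR_Y^{(n)}$ is defined likewise. Since
$T_{XY}$ is also a $kn$-type for each $k\ge1$, we may define the
asymptotic region
\[
\cR(T_{XY}):=\mathrm{closure}\bigcup_{k\ge1}\cR_{kn}(T_{XY}).
\]
The main result of Yu, Anantharam, and Chen \cite[Theorem 2]{YAC} is a
single-letter formula for $\cR(T_{XY})$, together with inner and outer
bounds on $\cR_n(T_{XY})$. The purpose of this paper is to prove that
result more simply.

\subsection{Motivations}

The optimal bicliques come from time-sharing. The positions are split
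into two blocks, with only $\bx$ varying on the first and only $\by$
varying on the second. The difficulty lies in the converse, which must
find such a split for an arbitrary biclique. In \cite{YAC} the split is
obtained indirectly, from a nonzero term in the expansion of a
determinant. We show that it can be read off from $\cA$ alone, as the
set of depths at which the prefix tree of $\cA$ branches.

\subsection{Related Works}

Han and Kobayashi \cite{HK} studied an approximate form of the problem,
for typical sets. The only earlier proof that we know for the exact form
is the one in \cite[Appendices C and D]{YAC}. Its converse embeds the
alphabets in $\mathbb{R}$ so that $\cA$ and $\cB$ span orthogonal
subspaces. It then applies an exchange lemma of Greene and Magnanti
\cite{GM} to a matrix formed from bases of these subspaces, after
enlarging one of them. This yields complementary sets of positions that
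determine the members of $\cA$ and of $\cB$, and an entropy calculation
finishes the argument. We keep the plan of finding two such sets, the
final averaging over positions, and the time-sharing construction, all
of which are from \cite{YAC}.

The cancellation that we use has a history in the study of code pairs
with constant distance, begun by Ahlswede, El Gamal, and Pang \cite{AEP}.
Ahlswede, Cai, and Zhang \cite{ACZ} bounded $|\cA||\cB|$ under the
\emph{four-words property}, which requires an alternating sum over
$\bx,\bx'\in\cA$ and $\by,\by'\in\cB$ to vanish. Their induction, as we
recall it, deletes the last position on one side and fixes it on the
other. Lemma~\ref{lem:diff} below is an unrolled form of that step, and
we do not claim the cancellation as new. It also has a familiar linear
analogue: the first information set of a linear code is the complement
of the last information set of its dual. Expanding two sequences in
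opposite orders is a standard device in converse proofs, as in Csisz\'ar
and K\"orner \cite{CK78}.

\subsection{Main Contributions}

Our main contribution is to combine the four-words cancellation with the
two opposite chain rules. This gives the outer bound of \cite{YAC} with
no embedding, no linear algebra, and no induction.

We also simplify the inner bound. In \cite{YAC}, distributions are
approximated by types in total variation, the change in entropy is
estimated, and very short blocks are treated as separate cases. We round
unnormalized counts and use monotonicity, which covers all blocklengths
and all splits at once. Apart from basic properties of entropy, the only
fact quoted in the proof of the main theorem is the textbook estimate
for the size of a type class.

\subsection{Notation}

Logarithms are binary, and $0\log(\cdot):=0$. Throughout,
\[
m:=|\cX||\cY|,\qquad \delta_n:=\frac{m}{n}\log\big(n(n+1)\big).
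\]
For sequences $\bx,\by$ of equal length, $N_{\bx,\by}(s,t)$ is the number
of positions $i$ with $(x_i,y_i)=(s,t)$. Thus $\cT_{T_{XY}}$ is the set
of pairs with $N_{\bx,\by}=nT_{XY}$. Juxtaposition of sequences means
concatenation, and the empty sequence is allowed. We write
$x^{j-1}=(x_1,\dots,x_{j-1})$ and $y_{j+1}^n=(y_{j+1},\dots,y_n)$.
Floors, ceilings, and inequalities between arrays are entrywise. For
$\mathcal{S},\mathcal{S}'\subseteq\mathbb{R}^2$, the Minkowski
difference $\mathcal{S}-\mathcal{S}'$ is the set of $r$ with
$r+\mathcal{S}'\subseteq\mathcal{S}$.

\section{Type Graphs}

We first state the main theorem, and then a by-product of its proof.

\subsection{Biclique Rate Region}

Let $\cR^*(T_{XY})$ be the set of nonnegative pairs $(R_1,R_2)$ such that
\[
R_1\le\alpha H_P(X|Y),\qquad R_2\le(1-\alpha)H_Q(Y|X)
\]
for some $\alpha\in[0,1]$ and some distributions $P_{XY},Q_{XY}$ with
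\begin{equation}\label{eq:split}
\alpha P_{XY}+(1-\alpha)Q_{XY}=T_{XY}.
\end{equation}
The following theorem is proved in Appendix~\ref{app:biclique}.

\begin{thm}\label{thm:biclique}
For every $n\ge1$ and every joint $n$-type $T_{XY}$,
\begin{align}
&\big(\cR^*(T_{XY})-[0,\delta_n]^2\big)\cap
 \big(\cR_X^{(n)}\times\cR_Y^{(n)}\big)\nonumber\\
&\qquad\subseteq\cR_n(T_{XY})\nonumber\\
&\qquad\subseteq\cR^*(T_{XY})\cap
 \big(\cR_X^{(n)}\times\cR_Y^{(n)}\big).\label{eq:main}
\end{align}
Moreover, $\cR(T_{XY})=\cR^*(T_{XY})$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:biclique} contains \cite[Theorem 2]{YAC}. That theorem
assumes $n\ge8m^{7/5}$, and in place of $[0,\delta_n]^2$ it has
$[0,\varepsilon_{1,n}]\times[0,\varepsilon_{2,n}]$, where
\[
\varepsilon_{1,n}=\frac mn\log\frac{n^4(n+1)}{16|\cX|},\quad
\varepsilon_{2,n}=\frac mn\log\frac{n^4(n+1)}{16|\cY|^2}.
\]
The assumption gives $n^3\ge512m^3>16\max\{|\cX|,|\cY|^2\}$, so
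$\delta_n<\min\{\varepsilon_{1,n},\varepsilon_{2,n}\}$.
\end{rem}

\subsection{Exponents}

For $(R_1,R_2)\in\cR_X^{(n)}\times\cR_Y^{(n)}$, the exponent of maximal
density is
\[
E_n(R_1,R_2):=-\frac1n\log\max_{\cA,\cB}
\frac{|(\cA\times\cB)\cap\cT_{T_{XY}}|}{|\cA||\cB|},
\]
where $\cA\subseteq\cT_{T_X}$ and $\cB\subseteq\cT_{T_Y}$ have sizes
$2^{nR_1}$ and $2^{nR_2}$. Put
\begin{align*}
F^*(R_1,R_2)&:=\max_{\substack{P_{XYW}:\,P_{XY}=T_{XY},\\
H(X|W)\le R_1,\ H(Y|W)\le R_2}}H(X,Y|W),\\
E^*(R_1,R_2)&:=R_1+R_2-F^*(R_1,R_2).
\end{align*}
The rounding lemma behind Theorem~\ref{thm:biclique} also gives the next
result. Its proof is in Appendix~\ref{app:exponent}, and it is not needed
for Theorem~\ref{thm:biclique}.

\begin{thm}\label{thm:exponent}
For every $n\ge1$, every joint $n$-type $T_{XY}$, and every
$(R_1,R_2)\in\cR_X^{(n)}\times\cR_Y^{(n)}$,
\[
0\le E_n(R_1,R_2)-E^*(R_1,R_2)\le(m+2)\delta_n.
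\]
In particular, $E_{kn}(R_1,R_2)\to E^*(R_1,R_2)$ as $k\to\infty$. The
maximum defining $F^*$ is attained with $|\cW|\le m+2$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1]{YAC}, which assumes $n\ge2m(m+2)$ and has
the error term $\frac{m(m+2)}{n}\log\frac{(n+1)n^6}{m^4}$. That term
exceeds $(m+2)\delta_n$ because $n^5>m^4$. Our proof does not need the
concavity and Lipschitz properties of $F^*$ in \cite[Lemma 1]{YAC}.
\end{rem}

\section{Concluding Remarks}

The proof of the outer bound applies unchanged if $N_{\bx,\by}$ is only
constant modulo some integer $q\ge2$ on $\cA\times\cB$, since the last
expression in \eqref{eq:four} is $0$ or $1$. The rates of $(\cA,\cB)$
then lie in $\cR^*(\bar T)$, where $\bar T$ is the average joint type
over $\cA\times\cB$.

On the other hand, the argument uses the two ends of a sequence, one for
each side of the graph. We have not adapted it to the extension to three
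or more sides outlined in \cite[Remark 4]{YAC}.

\appendices

\section{Proof of Theorem \ref{thm:biclique}}\label{app:biclique}

\emph{Inner Bound:} For a nonnegative array $p$ on a finite set
$\cU\times\cV$, write $p(v):=\sum_u p(u,v)$ and
\[
\Phi(p):=\sum_{u,v}p(u,v)\log\frac{p(v)}{p(u,v)}.
\]
Thus $\Phi(\lambda P)=\lambda H_P(U|V)$ for a distribution $P$ and
$\lambda\ge0$. The function $\Phi$ is nondecreasing in each entry, since
it is continuous and its partial derivative at a positive entry is
$\log\frac{p(v)}{p(u,v)}\ge0$.

For a nonnegative integer array $a$, put
\[
M(a):=\prod_v\frac{a(v)!}{\prod_u a(u,v)!}.
\]
If $\mathbf v$ contains each symbol $v$ exactly $a(v)$ times, then $M(a)$
counts the sequences $\mathbf u$ with $N_{\mathbf u,\mathbf v}=a$. When
$a(v)\le n$ for all $v$, the estimate for the size of a type class
\cite[Lemma 2.3]{CK}, applied to each factor, gives
\begin{equation}\label{eq:types}
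(n+1)^{-|\cU||\cV|}\,2^{\Phi(a)}\le M(a)\le2^{\Phi(a)}.
\end{equation}

\begin{lem}[Rounding]\label{lem:round}
Suppose that $\sum_u\lceil p(u,v)\rceil\le n$ for all $v$. If $a$ is
obtained by rounding each entry of $p$ up or down, then
\[
\log M(a)\ge\Phi(p)-|\cU||\cV|\log\big(n(n+1)\big).
\]
\end{lem}

\begin{IEEEproof}
We reach $a$ from $\lceil p\rceil$ by lowering at most $|\cU||\cV|$
positive entries by one. Lowering an entry $c(u,v)$ of an array $c$
multiplies $M(c)$ by $c(u,v)/c(v)$, which here is at least $1/n$. Hence
$M(a)\ge n^{-|\cU||\cV|}M(\lceil p\rceil)$. Now apply \eqref{eq:types} to
$\lceil p\rceil$ and use $\Phi(\lceil p\rceil)\ge\Phi(p)$.
\end{IEEEproof}

Let $(R_1,R_2)\in\cR^*(T_{XY})$, with $\alpha,P_{XY},Q_{XY}$ as in the
definition of that region. Set
\[
a:=\lfloor n\alpha P_{XY}\rfloor,\qquad
b:=\lceil n(1-\alpha)Q_{XY}\rceil.
\]
Since $nT_{XY}$ is an integer array, \eqref{eq:split} gives
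$a+b=nT_{XY}$. Fix sequences with $N_{\bx_1,\by_1}=a$ and
$N_{\bx_2,\by_2}=b$, and let
\[
\cA:=\{\bx\bx_2:N_{\bx,\by_1}=a\},\quad
\cB:=\{\by_1\by:N_{\bx_2,\by}=b\}.
\]
Every pair in $\cA\times\cB$ has counts $a+b$, so $(\cA,\cB)$ is a
biclique. The ceilings of $n\alpha P_{XY}$ and $n(1-\alpha)Q_{XY}$ are at
most $nT_{XY}$, so Lemma~\ref{lem:round} applies to both arrays, with
$\cV=\cY$ and $\cV=\cX$ respectively. It gives
$|\cA|\ge2^{n(R_1-\delta_n)}$ and $|\cB|\ge2^{n(R_2-\delta_n)}$. Passing
to subsets, we obtain
\begin{equation}\label{eq:inner}
\Big(\tfrac1n\log\big\lceil2^{n(R_i-\delta_n)}\big\rceil\Big)_{i=1,2}
\in\cR_n(T_{XY}).
\end{equation}
If $r$ belongs to the first set in \eqref{eq:main}, we may take
$(R_1,R_2)=r+(\delta_n,\delta_n)$. Then \eqref{eq:inner} says that
$r\in\cR_n(T_{XY})$.

\medskip
\emph{Outer Bound:} Let $(\cA,\cB)$ be a biclique. Let $\cJ$ be the set of
positions at which two members of $\cA$ first differ. That is, $j\in\cJ$
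if some $\bx,\bx'\in\cA$ agree before position $j$ and have
$x_j\ne x'_j$.

\begin{lem}[First and Last Differences]\label{lem:diff}
If $j\in\cJ$ and $\by,\by'\in\cB$ agree after position $j$, then
$y_j=y'_j$.
\end{lem}

\begin{IEEEproof}
Take $\bx,\bx'\in\cA$ that first differ at $j$, and put $s:=x_j$ and
$t:=y_j$. The four pairs below have the same joint type, so
\begin{align}
0&=(N_{\bx,\by}-N_{\bx',\by}-N_{\bx,\by'}+N_{\bx',\by'})(s,t)\nonumber\\
&=\sum_{i=1}^n\big(1_{\{x_i=s\}}-1_{\{x'_i=s\}}\big)
\big(1_{\{y_i=t\}}-1_{\{y'_i=t\}}\big)\nonumber\\
&=1-1_{\{y'_j=t\}}.\label{eq:four}
\end{align}
The last step holds because the first factor vanishes for $i<j$ and the
second vanishes for $i>j$.
\end{IEEEproof}

Let $\bX$ and $\bY$ be independent and uniform on $\cA$ and $\cB$. For
$j\notin\cJ$, the symbol $X_j$ is a function of $X^{j-1}$, by the
definition of $\cJ$. For $j\in\cJ$, the symbol $Y_j$ is a function of
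$Y_{j+1}^n$, by Lemma~\ref{lem:diff}. Expanding $\log|\cA|=H(\bX|\bY)$
forward and $\log|\cB|=H(\bY|\bX)$ backward therefore gives
\begin{align*}
\log|\cA|&=\sum_{j=1}^nH(X_j|X^{j-1},\bY)\le\sum_{j\in\cJ}H(X_j|Y_j),\\
\log|\cB|&=\sum_{j=1}^nH(Y_j|Y_{j+1}^n,\bX)\le\sum_{j\notin\cJ}H(Y_j|X_j).
\end{align*}
Put $\alpha:=|\cJ|/n$. Let $P_{XY}$ and $Q_{XY}$ be the averages of the
laws of $(X_j,Y_j)$ over $j\in\cJ$ and over $j\notin\cJ$, where an average
over the empty set is chosen arbitrarily. Then \eqref{eq:split} holds,
because its left side is $\frac1n\mathbb{E}[N_{\bX,\bY}]$. Conditional
entropy is concave in the joint law, so the two sums on the right are at
most $n\alpha H_P(X|Y)$ and $n(1-\alpha)H_Q(Y|X)$. This proves the second
inclusion in \eqref{eq:main}.

\medskip
\emph{Asymptotic Region:} The set $\cR^*(T_{XY})$ is closed, since the
triples satisfying \eqref{eq:split} form a compact set and conditional
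entropy is continuous. By the outer bound at each blocklength $kn$, it
contains $\cR(T_{XY})$. Conversely, let $(R_1,R_2)\in\cR^*(T_{XY})$. Since
$R_1,R_2\ge0$ and $\delta_{kn}\to0$, the point in \eqref{eq:inner} at
blocklength $kn$ tends to $(R_1,R_2)$ as $k\to\infty$. Hence
$(R_1,R_2)\in\cR(T_{XY})$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:exponent}}\label{app:exponent}

The cardinality bound and the lower bound are proved as in \cite{YAC},
and are included for completeness.

The support lemma \cite[Appendix C]{EK} states that a mixture of points
of a probability simplex can be replaced by a mixture of at most $d$
points without changing the averages of $d$ given continuous functions.
Apply it to the laws $P_{XY|W=w}$, preserving $m-1$ entries of $P_{XY}$
and the three conditional entropies. This shows that $|\cW|\le m+2$
suffices, and the maximum is then attained by compactness.

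\medskip
\emph{Lower Bound:} Let $(\bX,\bY)$ be uniform on the edge set
$\mathcal C$ of an optimal pair $(\cA,\cB)$, which is nonempty. Let $I$ be
independent of $(\bX,\bY)$ and uniform on $\{1,\dots,n\}$, and put
$W:=(I,X^{I-1},Y^{I-1})$. Then $(X_I,Y_I)\sim T_{XY}$. The chain rule
gives
\[
nH(X_I|W)\le H(\bX)\le nR_1,
\]
and likewise $H(Y_I|W)\le R_2$. Hence
$\log|\mathcal C|=nH(X_I,Y_I|W)\le nF^*(R_1,R_2)$, which is
$E_n\ge E^*$.

\medskip
\emph{Upper Bound:} Let $P_{XYW}$ attain $F^*(R_1,R_2)$ with
$|\cW|\le m+2$. Regard $a:=\lfloor nP_{XYW}\rfloor$ as an array on
$(\cX\times\cY)\times\cW$. Since
$\lceil nP_{XYW}(x,y,w)\rceil\le nT_{XY}(x,y)$, Lemma~\ref{lem:round}
gives
\[
\log M(a)\ge nF^*(R_1,R_2)-n(m+2)\delta_n.
\]
Fix $\mathbf w$ containing each symbol $w$ exactly $a(w)$ times, and take
the $M(a)$ pairs $(\bx,\by)$ whose joint counts with $\mathbf w$ are $a$.
Append to all of them one fixed pair of sequences with counts
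$nT_{XY}-\sum_wa(\cdot,\cdot,w)\ge0$. This produces $M(a)$ edges of the
type graph.

Each $\bx$ used here has $N_{\bx,\mathbf w}=a'$, where
$a':=\sum_ya(\cdot,y,\cdot)\le nP_{XW}$. By \eqref{eq:types} and the
monotonicity of $\Phi$, the number of endpoints in $\cT_{T_X}$ is at most
\[
M(a')\le2^{\Phi(a')}\le2^{nH(X|W)}\le2^{nR_1}.
\]
Likewise there are at most $2^{nR_2}$ endpoints in $\cT_{T_Y}$. Enlarging
the two sets of endpoints to exactly these sizes gives
$E_n\le E^*+(m+2)\delta_n$.

Finally, concatenation shows that the grid at blocklength $n$ is
contained in the grid at blocklength $kn$. The limit statement follows
because $\delta_{kn}\to0$. \hfill$\blacksquare$

\end{document}
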